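# The Hölderian invariance principle from a one-step drift estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved the weak invariance principle in the Hölder space of exponent $1/2-1/p$ for stationary martingale differences, and for stationary sequences satisfying Hannan's condition in $L^p$. We give a short proof under the same hypotheses. A single weighted sum of backward increments controls the Hölder modulus by the pigeonhole principle, and Taylor's formula bounds its drift. No Schauder basis, chaining, martingale deviation inequality or truncation of the martingale is needed. We also shorten the accompanying counterexample.

## 1. Known results and what is new

Fix $p>2$ and put $\alpha=1/2-1/p$. The letter $C$ denotes constants depending only on $p$. For $x\in C[0,1]$ let
$$w(x,\delta)=\sup_{0<t-s\le\delta}\frac{|x(t)-x(s)|}{(t-s)^\alpha}.$$
Let $\mathcal H=\mathcal H^o_\alpha[0,1]$ be the separable Banach space of functions with $w(x,\delta)\to0$ as $\delta\to0$, normed by $\|x\|_{\mathcal H}=|x(0)|+w(x,1)$.

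Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space, with invariant $\sigma$-field $\mathcal I$. It need not be ergodic. Let $\mathcal F_j=T^{-j}\mathcal F_0$, $j\in\mathbb Z$, be an increasing filtration. An integrable function $m$ is a *martingale difference* if it is $\mathcal F_0$-measurable and $\mathbb E[m\mid\mathcal F_{-1}]=0$.

Write $S_k(f)=\sum_{j=0}^{k-1}f\circ T^j$. Let $W_n(f)$ be the polygonal line with vertices $(k/n,\,S_k(f)/\sqrt n)$, $0\le k\le n$. In the expression $\sqrt\eta\,B$, the process $B$ is a standard Brownian motion independent of $\eta$.

### Known results

Lamperti [L] proved the invariance principle in $\mathcal H$ for centered i.i.d. variables with a moment of order greater than $p$. Račkauskas and Suquet [RS] showed that in the i.i.d. case the condition $t^p\,\mathbb P(|f|>t)\to0$ is necessary and sufficient. For dependent sequences, Giraudo proved the following two theorems.

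**Theorem A** ([G1, Proposition 2.3 and Theorem 2.2]). *Let $m\in L^2$ be a martingale difference. Put $v=\mathbb E[m^2\mid\mathcal F_{-1}]$ and $\rho(t)=t^p\,\mathbb P(|m|>t)$.*

*(i) For all $n\ge1$ and $\lambda>0$,*
$$\lambda^p\,\mathbb P(\|W_n(m)\|_{\mathcal H}>\lambda)\le C\Big(\mathbb Ev^{p/2}+\sup_{t>0}\rho(t)\Big).$$

*(ii) If $\mathbb Ev^{p/2}<\infty$ and $\rho(t)\to0$ as $t\to\infty$, then $W_n(m)\Rightarrow\sqrt\eta\,B$ in $\mathcal H$, where*
$$\eta=\mathbb E[m^2\mid\mathcal I]=n^{-1}\mathbb E[S_n(m)^2\mid\mathcal I].$$
*In particular, this holds if $m\in L^p$.*

**Theorem B** ([G1, Theorem 2.6]). *Let $f$ be integrable and $\mathcal F_\infty$-measurable, with $\mathbb E[f\mid\mathcal F_{-\infty}]=0$. Put $\Pi_if=\mathbb E[f\mid\mathcal F_i]-\mathbb E[f\mid\mathcal F_{i-1}]$, and suppose that*
$$\sum_{i\in\mathbb Z}\|\Pi_if\|_p<\infty.$$
*Then $\eta=\lim_n n^{-1}\mathbb E[S_n(f)^2\mid\mathcal I]$ exists in $L^1$, and $W_n(f)\Rightarrow\sqrt\eta\,B$ in $\mathcal H$.*

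In [G1], $f$ is assumed $\mathcal F_0$-measurable, which we will not need. The limit is printed there without the square root; the normalization above is that of [GR].

The proof in [G1] uses Ciesielski's description of $\mathcal H$ by Faber–Schauder coefficients and a tightness criterion for that basis. It applies Nagaev's martingale inequality [N] to each dyadic block and sums over scales with the $L^{p/2}$ maximal ergodic inequality. Tightness then requires a further truncation argument in weak $L^p$.

The most streamlined later argument that I know is that of Giraudo and Račkauskas [GR], written for Besov spaces. It derives a dyadic tightness criterion from the Faber–Schauder expansion and checks it with a Nagaev-type inequality. Such inequalities are obtained in [G2] from Burkholder's good-$\lambda$ method. Giraudo and Sharipov [GS] recently proved the Besov analogue of Theorem B, including the non-adapted case, also in the Faber–Schauder framework.

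### What is new

We replace these tools by the following inequality, which is proved from scratch in Section 2. It does not assume stationarity.

**Theorem 1.** *Let $(S_j)_{0\le j\le n}$ be a square-integrable martingale for a filtration $(\mathcal G_j)$, with $S_0=0$. Put $d_j=S_j-S_{j-1}$ and $v_j=\mathbb E[d_j^2\mid\mathcal G_{j-1}]$. For an integer $L\ge1$ let*
$$H_L=\max_{\substack{0\le i<j\le n\\ j-i\le L}}\frac{|S_j-S_i|}{(j-i)^\alpha}.$$
*Then*
$$\mathbb P(H_L>3)\le C\sum_{j=1}^n\mathbb E\Big[\min\big(v_j^{p/2},\,Lv_j^p\big)+\min\big(|d_j|^{2p},\,1\big)\Big].$$

To my knowledge, this inequality and its proof are new. Because it keeps track of $L$, it yields tightness directly by dominated convergence.

The other inputs to Theorems A and B are textbook results: the ergodic theorem, martingale convergence, the theorems of Arzelà–Ascoli and Prokhorov, and the martingale central limit theorem. As in [G1], the last of these serves only to identify the limit.

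The method has classical ancestors. Controlling a Hölder norm by an average of powers of increments is the idea behind Morrey's embedding and the Garsia–Rodemich–Rumsey lemma [GRR]. The Taylor expansion below is a usual first step towards Rosenthal's inequality. The point here is to use a backward-looking average. It is adapted, so it can be stopped, and the decay of its weights gives it a negative drift term.

## 2. Proof of Theorem 1

Set $S_j=0$ for $j<0$, and define
$$G_j=\sum_{k=1}^{2L}\frac{|S_j-S_{j-k}|^{2p}}{k^{p-1}},\qquad 0\le j\le n.$$
This process is adapted, and $G_0=0$.

**Step 1. If $G_j\le1$ for all $j$, then $H_L\le3$.**

Let $0\le i<j\le n$ with $\ell=j-i\le L$. Each of the $\ell$ indices $h\in[i-\ell,i)$ lies within $2\ell$ of both $i$ and $j$. Hence
$$\sum_{h=i-\ell}^{i-1}\Big(|S_i-S_h|^{2p}+|S_j-S_h|^{2p}\Big)\le(2\ell)^{p-1}(G_i+G_j)\le2^p\ell^{p-1}.$$
Some summand is therefore at most $2^p\ell^{p-2}=(\sqrt2\,\ell^\alpha)^{2p}$. For that $h$,
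$$|S_j-S_i|\le|S_j-S_h|+|S_i-S_h|\le2\sqrt2\,\ell^\alpha\le3\ell^\alpha.$$

**Step 2. The drift.**

Write $\mathbb E_{j-1}=\mathbb E[\,\cdot\mid\mathcal G_{j-1}]$. We claim that on the event $\{G_{j-1}\le1\}$,
$$\mathbb E_{j-1}\min(G_j,1)-G_{j-1}\le C\min(v_j^{p/2},Lv_j^p)+C\,\mathbb E_{j-1}\min(|d_j|^{2p},1).\tag{1}$$

Put $c=4^pp^2$. For real $x$ and $d$, Taylor's formula gives
$$|x+d|^{2p}\le|x|^{2p-2}(x^2+2pxd+cd^2)+c|d|^{2p},\tag{2}$$
since the second-order remainder is at most $p(2p-1)(|x|+|d|)^{2p-2}d^2$. The quadratic form in (2) is nonnegative, because $c\ge p^2$.

For $1\le k\le2L$ let $x_k=S_{j-1}-S_{j-k}$ and $y_k=x_k^2/k$. These variables are $\mathcal G_{j-1}$-measurable and bounded on $\{G_{j-1}\le1\}$. Put
$$A=\sum_{k=1}^{2L}k^{1-p}|x_k|^{2p-2}(x_k^2+2px_kd_j+cd_j^2)\ \ge0.$$
Since $S_j-S_{j-k}=x_k+d_j$ and $\sum_k k^{1-p}<\infty$, inequality (2) gives $G_j\le A+C|d_j|^{2p}$. As $A\ge0$, it follows that
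$$\min(G_j,1)\le A+C\min(|d_j|^{2p},1).\tag{3}$$

Conditioning removes the term of $A$ that is linear in $d_j$:
$$\mathbb E_{j-1}A=\sum_{k=1}^{2L}\big(ky_k^p+cv_jy_k^{p-1}\big).$$
On the other hand, $x_1=0$, and $(k-1)^{1-p}\ge(1+1/k)k^{1-p}$ for $k\ge2$. Thus
$$1\ge G_{j-1}\ge\sum_{k=2}^{2L}(k-1)^{1-p}|x_k|^{2p}\ge\sum_{k=1}^{2L}(k+1)y_k^p.\tag{4}$$
Subtracting,
$$\mathbb E_{j-1}A-G_{j-1}\le\Delta:=\sum_{k=1}^{2L}y_k^{p-1}(cv_j-y_k).\tag{5}$$

A term of $\Delta$ can be positive only if $y_k<cv_j$, so every term is at most $(cv_j)^p$. In particular, $\Delta\le CLv_j^p$.

For any real $K>0$, Hölder's inequality and (4) give
$$\sum_{K<k\le2L}y_k^{p-1}\le\Big(\sum_{k=1}^{2L}ky_k^p\Big)^{1-1/p}\Big(\sum_{k>K}k^{1-p}\Big)^{1/p}\le CK^{2/p-1}.$$
Using the termwise bound for $k\le K$, we get
$$\Delta\le K(cv_j)^p+Cv_jK^{2/p-1}.$$
If $v_j>0$, the choice $K=v_j^{-p/2}$ gives $\Delta\le Cv_j^{p/2}$. If $v_j=0$, then $\Delta\le0$. Hence $\Delta\le C\min(v_j^{p/2},Lv_j^p)$, and (1) follows from (3) and (5).

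**Step 3. Stopping.**

Let $\tau$ be the first $j$ with $G_j>1$, or $n$ if there is none. Put $Z_j=\min(G_j,1)$. By Step 1,
$$\mathbb P(H_L>3)\le\mathbb P(G_\tau>1)\le\mathbb EZ_\tau=\sum_{j=1}^n\mathbb E\big[\mathbf 1_{\{\tau\ge j\}}(Z_j-Z_{j-1})\big].$$
The event $\{\tau\ge j\}$ belongs to $\mathcal G_{j-1}$, and on it $Z_{j-1}=G_{j-1}\le1$. Apply (1) to each term. $\square$

## 3. Proof of Theorem A

For any $f$, any $0<\delta\le1$ and $L=\lceil n\delta\rceil$,
$$w(W_n(f),\delta)\le3n^{-1/p}\max_{\substack{0\le i<j\le n\\ j-i\le L}}\frac{|S_j(f)-S_i(f)|}{(j-i)^\alpha}.\tag{6}$$
Indeed, an interval $[s,t]$ splits into at most three pieces, each of which either has its endpoints on the grid $n^{-1}\mathbb Z$ or lies in one grid cell. Within a cell the path is affine, so the Hölder ratio is largest for the whole cell.

Apply Theorem 1 to $d_j=m\circ T^{j-1}/t$, where $t=\lambda n^{1/p}$. Then $v_j=v\circ T^{j-1}/t^2$, and
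$$n\,\mathbb E\min(|m/t|^{2p},1)=2pn\int_0^1u^{2p-1}\,\mathbb P(|m|>tu)\,du\le\frac{2p}{\lambda^p}\int_0^1\rho(tu)\,du.$$
Since $L/n\le\delta+1/n$, we obtain
$$\mathbb P\big(w(W_n(m),\delta)>9\lambda\big)\le\frac C{\lambda^p}\left[\mathbb E\min\Big(v^{p/2},\,\frac{\delta+1/n}{\lambda^p}\,v^p\Big)+\int_0^1\rho(\lambda n^{1/p}u)\,du\right].\tag{7}$$

Taking $\delta=1$ proves (i). Under the hypotheses of (ii), $\rho$ is bounded, and dominated convergence in (7) gives
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\big(w(W_n(m),\delta)>\varepsilon\big)=0\qquad\text{for every }\varepsilon>0.\tag{8}$$
The rest is standard, and we include it for completeness.

**Tightness.** Each $W_n(m)$ has Lipschitz paths, so $\limsup_n$ in (8) can be replaced by $\sup_n$. Given $\varepsilon>0$, choose $\delta_r>0$ with
$$\sup_n\mathbb P\big(w(W_n(m),\delta_r)>1/r\big)\le\varepsilon2^{-r},\qquad r\ge1.$$
With probability at least $1-\varepsilon$, each $W_n(m)$ lies in
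$$\mathcal K=\{x:\ x(0)=0,\ w(x,\delta_r)\le1/r\text{ for all }r\}.$$
This set is compact in $C[0,1]$ by Arzelà–Ascoli. It is then compact in $\mathcal H$, because for $x,y\in\mathcal K$ and every $r$,
$$\|x-y\|_{\mathcal H}\le2/r+2\delta_r^{-\alpha}\|x-y\|_\infty.$$

**The variance.** Every martingale difference $h$ satisfies $\mathbb E[h\mid\mathcal I]=0$. Indeed, $\mathbb E[h\mid\mathcal I]$ is the $L^1$ limit of $n^{-1}\sum_{j=1}^nh\circ T^{-j}$, so it has an $\mathcal F_{-1}$-measurable version. It is also the $L^1$ limit of $S_n(h)/n$, whose conditional expectation given $\mathcal F_{-1}$ is zero.

Taking $h=m^2-v$ and $h=m\cdot(m\circ T^{-k})$ for $k\ge1$, we find
$$\mathbb E[v\mid\mathcal I]=\mathbb E[m^2\mid\mathcal I]=n^{-1}\mathbb E[S_n(m)^2\mid\mathcal I]=\eta.$$

**The limit.** We use the martingale central limit theorem in the following form [HH, Corollary 3.1]. Let the rows $(X_{nj})_{j\le n}$ be square-integrable martingale difference sequences for a common filtration. Suppose that $\sum_j\mathbb E[X_{nj}^2\mathbf 1_{\{|X_{nj}|>\varepsilon\}}]\to0$ for every $\varepsilon>0$, and that the sum of the conditional variances converges in probability to a finite variable $V$. Then $\sum_jX_{nj}$ converges in law to the distribution with characteristic function $\theta\mapsto\mathbb Ee^{-\theta^2V/2}$.

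Take a finite sum $\varphi=\sum_ra_r\mathbf 1_{[0,t_r]}$ and put $X_{nj}=n^{-1/2}\varphi(j/n)\,m\circ T^{j-1}$. The first hypothesis holds because $m\in L^2$. The second holds with $V=\eta\int_0^1\varphi^2$, by the ergodic theorem. Moreover, $\sum_jX_{nj}$ differs from $\sum_ra_rW_n(m)(t_r)$ by $O(n^{-1/2})$ in $L^2$.

By the Cramér–Wold device, the finite-dimensional distributions of $W_n(m)$ converge to those of $\sqrt\eta\,B$. Evaluations generate the Borel $\sigma$-field of $\mathcal H$, so Prokhorov's theorem proves (ii).

Finally, if $m\in L^p$, then $\mathbb Ev^{p/2}\le\|m\|_p^p$ and $\rho(t)\le\mathbb E[|m|^p\mathbf 1_{\{|m|>t\}}]$. So the hypotheses of (ii) hold. $\square$

## 4. Proof of Theorem B

We use the usual martingale approximation under Hannan's condition; compare [H], [DMV] and [G1]. Put
$$N_n(g)=\big(\mathbb E\|W_n(g)\|_{\mathcal H}^2\big)^{1/2}.$$
For each $n$, this is a continuous seminorm on $L^p$, and $N_n(g\circ T)=N_n(g)$. We need two further properties.

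First, if $m\in L^p$ is a martingale difference, Theorem A(i) gives $\mathbb P(\|W_n(m)\|_{\mathcal H}>\lambda)\le\min(1,C\lambda^{-p}\|m\|_p^p)$. Since $p>2$, integration gives
$$\sup_nN_n(m)\le C\|m\|_p.\tag{9}$$

Second, for $g\in L^p$ and $i\in\mathbb Z$,
$$N_n(g\circ T^i-g)\to0\qquad(n\to\infty).\tag{10}$$
By telescoping it suffices to take $i=1$. Then (6) gives
$$\|W_n(g\circ T-g)\|_{\mathcal H}\le6n^{-1/p}\max_{0\le k\le n}|g\circ T^k|.$$
For every $R>0$,
$$n^{-1}\,\mathbb E\max_{0\le k\le n}|g\circ T^k|^p\le R^p/n+2\,\mathbb E\big[|g|^p\mathbf 1_{\{|g|>R\}}\big].$$
Letting $n\to\infty$ and then $R\to\infty$ proves (10).

Now let $f$ be as in Theorem B. By martingale convergence $f=\sum_i\Pi_if$, and the series converges absolutely in $L^p$. Each $m_i=(\Pi_if)\circ T^{-i}$ is a martingale difference, and so is $m=\sum_im_i\in L^p$. We have
$$N_n(f-m)\le\sum_{i\in\mathbb Z}N_n(m_i\circ T^i-m_i).$$
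Each term tends to zero by (10), and is at most $2C\|\Pi_if\|_p$ by (9). Hence $N_n(f-m)\to0$ by dominated convergence. Theorem A(ii) now gives $W_n(f)\Rightarrow\sqrt\eta\,B$ with $\eta=\mathbb E[m^2\mid\mathcal I]$.

Also $\|S_n(f)-S_n(m)\|_2\le\sqrt n\,N_n(f-m)=o(\sqrt n)$, while $\|S_n(m)\|_2=\sqrt n\,\|m\|_2$. Therefore $\|S_n(f)^2-S_n(m)^2\|_1=o(n)$, and $n^{-1}\mathbb E[S_n(f)^2\mid\mathcal I]\to\eta$ in $L^1$. $\square$

By (10), the same conclusion holds for $f=m+g-g\circ T$, where $m,g\in L^p$ and $m$ is a martingale difference. This is [G1, Corollary 2.5].

## 5. The condition on the conditional variance cannot be dropped

Giraudo also showed that the tail condition alone does not suffice for martingales. We work with an ergodic system, as his construction does.

**Theorem C** ([G1, Theorem 2.1]). *Let $T$ be ergodic with positive entropy. There are a filtration $(T^{-j}\mathcal F_0)$ and a martingale difference $m$ such that $t^p\,\mathbb P(|m|>t)\to0$, but $(\|W_n(m)\|_{\mathcal H})_n$ is not bounded in probability. In particular, $(W_n(m))_n$ is not tight in $\mathcal H$.*

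We keep the tower function of [G1]. The gluing of infinitely many towers is replaced by the Baire argument familiar from Banach's uniform boundedness principle.

*Proof.* Sinai's theorem [S] says that an ergodic system has as a factor every finite-alphabet Bernoulli shift of smaller entropy. Apply it to a product of two nondegenerate two-point laws of small entropy. We get two-valued functions $g,\xi$ with $\mathbb Eg=0$ and $\mathbb Eg^2=1$, such that all the variables $g\circ T^k$, $\xi\circ T^k$ $(k\in\mathbb Z)$ are independent. Put
$$\mathcal C=\sigma(\xi\circ T^k:k\in\mathbb Z),\qquad\mathcal F_0=\mathcal C\vee\sigma(g\circ T^k:k\le0).$$

Let $X$ be the space of $\mathcal C$-measurable $f$ with $t^p\,\mathbb P(|f|>t)\to0$. It is a closed subspace of weak $L^p$, hence a Banach space under a norm equivalent to $\sup_tt\,\mathbb P(|f|>t)^{1/p}$. For each $f\in X$, the product $fg$ is a martingale difference with the required tail.

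Suppose that $(\|W_n(fg)\|_{\mathcal H})_n$ is bounded in probability for every $f\in X$. Then the sets
$$\Big\{f\in X:\ \sup_n\mathbb P(\|W_n(fg)\|_{\mathcal H}>M)\le1/8\Big\},\qquad M\in\mathbb N,$$
cover $X$. They are closed, because convergence in $X$ implies convergence in probability. By Baire's theorem one of them contains a ball. Taking differences and rescaling, we find $R$ such that
$$\sup_n\mathbb P(\|W_n(fg)\|_{\mathcal H}>R)\le1/4\quad\text{for all }f\in X\text{ with }\sup_tt^p\,\mathbb P(|f|>t)\le2.\tag{11}$$

Let $n=2^J$. Rokhlin's lemma, applied to the aperiodic factor $\mathcal C$, gives $D\in\mathcal C$ such that $D,TD,\dots,T^{n-1}D$ are disjoint and $n\,\mathbb P(D)\ge1/2$. Define
$$f=(n/2^r)^{1/p}\ \text{ on }T^kD\qquad(2^r\le k<2^{r+1},\ 0\le r<J),$$
and $f=0$ elsewhere. This function is bounded, and $\mathbb P\big(f\ge(n/2^r)^{1/p}\big)\le2^{r+1}/n$. So (11) applies to it.

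Put $Y_r=2^{-r/2}\sum_{2^r\le k<2^{r+1}}g\circ T^k$. For $0\le s<n$ and $0\le r<J$, we have on $T^{-s}D$
$$S_{s+2^{r+1}}(fg)-S_{s+2^r}(fg)=n^{1/p}\,2^{r\alpha}\,Y_r\circ T^s.$$
Hence $\|W_{2n}(fg)\|_{\mathcal H}\ge2^{-1/p}\max_{r<J}|Y_r\circ T^s|$ on that set. The $n$ sets $T^{-s}D$ are disjoint and independent of the process $(g\circ T^k)_k$. Thus
$$\mathbb P(\|W_{2n}(fg)\|_{\mathcal H}>R)\ge\tfrac12\,\mathbb P\Big(\max_{r<J}|Y_r|>2R\Big).$$
The $Y_r$ are independent and converge in law to a standard normal variable. So the right side tends to $1/2$ as $J\to\infty$, contradicting (11). $\square$

## References

[DMV] J. Dedecker, F. Merlevède, D. Volný, On the weak invariance principle for non-adapted sequences under projective criteria, *J. Theoret. Probab.* 20 (2007), 971–1004.

[G1] D. Giraudo, Holderian weak invariance principle under a Hannan type condition, *Stochastic Process. Appl.* 126 (2016), 290–311; arXiv:1503.02567.

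[G2] D. Giraudo, Deviation inequalities for Banach space valued martingales differences sequences and random fields, *ESAIM Probab. Stat.* 23 (2019); arXiv:1603.00432.

[GR] D. Giraudo, A. Račkauskas, Weak invariance principle in Besov spaces for stationary martingale differences, arXiv:1702.08043 (2017).

[GRR] A. M. Garsia, E. Rodemich, H. Rumsey, A real variable lemma and the continuity of paths of some Gaussian processes, *Indiana Univ. Math. J.* 20 (1970), 565–578.

[GS] D. Giraudo, S. Sharipov, On the weak invariance principle for strictly stationary sequences in some Besov spaces, arXiv:2610.13515 (2026).

[H] E. J. Hannan, Central limit theorems for time series regression, *Z. Wahrsch. Verw. Gebiete* 26 (1973), 157–170.

[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[L] J. Lamperti, On convergence of stochastic processes, *Trans. Amer. Math. Soc.* 104 (1962), 430–435.

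[N] S. V. Nagaev, On probability and moment inequalities for supermartingales and martingales, *Acta Appl. Math.* 79 (2003), 35–46.

[RS] A. Račkauskas, Ch. Suquet, Necessary and sufficient condition for the Lamperti invariance principle, *Teor. Ĭmovīr. Mat. Stat.* 68 (2003), 115–124.

[S] Ya. G. Sinai, On a weak isomorphism of transformations with invariant measure, *Mat. Sb.* 63 (1964), 23–42.
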